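\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[height=8.8in,width=6.45in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\hC}{\widehat{C}}

\title{\bf Edge universality of giant graviton and LLM correlators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the integrated correlator of two stress-tensor primaries and two arbitrary Schur polynomial operators in $\mathcal N=4$ super Yang-Mills theory. For gauge group $U(N)$ we write it exactly as a sum over the boxes of the Young diagram plus a short-range interaction between occupied and empty free-fermion levels. For any number of separated giant gravitons and concentric LLM rings, the coupling dependence then reduces to one universal function for each edge of the fermion droplet and one regularised Eisenstein series for each giant. We bound the error at finite $N$, and it is exponentially small in the separations. This proves the universality recently proposed for arbitrarily many giants and extends it to operators of dimension of order $N^2$. We also show that the coupling dependence is the same for $SU(N)$, and that it is independent of the size and position of a giant placed in a locally filled or empty region of any half-BPS background. The results hold for the zero-instanton localisation integral and for its standard $SL(2,\mathbb Z)$ completion.
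\end{abstract}

\tableofcontents

\section{Introduction}

Few observables of a strongly coupled gauge theory can be computed exactly, and fewer still involve states of large energy. In $\mathcal N=4$ super Yang-Mills theory (SYM) such states are supplied by the half-BPS sector. It is spanned by the Schur polynomials $\chi_R$ and is described by $N$ free fermions \cite{CJR,Berenstein}. A long column or row of the Young diagram $R$ is dual to a D3-brane, called a sphere or AdS giant graviton \cite{MST,CJR}. Diagrams with large rectangular blocks are dual to the Lin-Lunin-Maldacena (LLM) geometries built from concentric rings \cite{LLM}.

These states can be probed by the four-point function of two heavy operators $\cH$ and two primaries of the stress-tensor multiplet. Its integral against a supersymmetric measure, denoted by $\cI_\cH$, is computable by localisation \cite{Pestun,BCPW}. The determinant operator was treated in \cite{BGW}. Brown, Dorigoni, Galvagno and Wen \cite{BDGW} then obtained the planar correlator of a single giant of any size. They discovered that its strong coupling series, apart from the leading term and a sign, depends neither on the size nor on the type of the giant. They asked why this happens and whether it survives beyond the planar limit.

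Two later works go further. In \cite{BDW} the determinant operator was solved to all orders in $1/N$ at finite coupling, and its coupling dependence was found to be the same for $U(N)$ and $SU(N)$. Ceplak, Holguin, Kawai and Weng \cite{CHKW} traced the universal series to the edge of the fermion droplet. Working in $U(N)$, they proved universality at finite $N$ for one sphere giant, one AdS giant and two sphere giants. They also argued that for $n_S$ sphere and $n_A$ AdS giants at generic positions the series is governed by the shifted rank $N+n_S-n_A$. Operators of dimension of order $N^2$ were deferred to later work. In that regime, powers of $\tr Z^2$ and their coherent states are well understood \cite{PPR,BWX,ADT}.

In this paper we treat all Young diagrams at once. We describe the fermion configuration by $n$ \emph{features} at levels $x_1<\dots<x_n$. A feature is either an \emph{edge} between a filled and an empty region, or a \emph{giant}, which is a single hole or particle. Their smallest radial separation in the LLM plane is
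\begin{equation}\label{d}
d=\min_a\big(\sqrt{x_{a+1}}-\sqrt{x_a}\big)\,.
\end{equation}
The coupling $\tau=\tau_1+\ii\tau_2$, with $\tau_2=4\pi/g^2$, enters through
\begin{equation}
Y=\frac{\pi|m_1+m_2\tau|^2}{\tau_2}\,,\qquad E(s)={\sum}'\,Y^{-s}\,,\qquad \hE=\lim_{s\to1}\Big[E(s)-\frac1{s-1}\Big]\,,\qquad \mu=2\,{\min}'\sqrt Y\,,
\end{equation}
where a prime restricts $(m_1,m_2)\in\mathbb Z^2$ to non-zero vectors. One always has $\mu^2\le 8\pi/\sqrt3$, and $\mu=g$ for $\tau_2\ge1$. We write $H_x$ for the harmonic numbers and $\gamma$ for Euler's constant.

Our main result is that, in the $U(N)$ theory,
\begin{equation}\label{main}
\cI_R=\sum_{(i,j)\in R}\frac{2N-2i+1}{N+j-i}\;-\sum_{\rm giants}\big(H_{x_a}+2-\gamma+\hE\,\big)\;-\sum_{\rm edges}\cS_{x_a}\;+\;\cS_N\;+\;\cR\,,
\end{equation}
where $(i,j)$ is the box in row $i$ and column $j$, and
\begin{equation}\label{mainbound}
|\cR|\le C\,n^2\,\frac{x_n}{\mu^2}\,\sqrt{\mu d}\;e^{-\mu d}\qquad\text{whenever }\mu d\ge1\,.
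\end{equation}
Here and below $C$ denotes absolute constants. The edge function $\cS_x(\tau)$ does not depend on $R$ or $N$. We determine its large-$x$ expansion to all orders, and it begins
\begin{equation}\label{Sexp}
\cS_x\sim x^{\frac12}E(\tfrac32)-\frac12-\frac{3}{16\,x^{\frac12}}E(\tfrac52)+\frac1{x^{\frac32}}\Big[\frac{13}{512}E(\tfrac32)-\frac{135}{2048}E(\tfrac72)\Big]+\dots\,.
\end{equation}
At fixed $\tau$, with levels of order $N$, the remainder is smaller than every power of $1/N$ as soon as $d\gg\log N$. At fixed $\lambda=g^2N$ we show that each order of $\cR$ in $1/N$ is exponentially small in $\sqrt\lambda$.

With a single edge, \eqref{main} proves the proposal of \cite{CHKW} for any number of giants and supplies all the remaining terms. With several edges it gives the correlator in every multi-ring LLM geometry, with or without giants. We then show that passing to $SU(N)$ only adds a coupling-independent number, again up to an exponentially small error. Finally, we prove a version of universality for giants in backgrounds with no circular symmetry.

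Everything is derived from the zero-instanton localisation integral. At finite $\tau$, by $\cI_\cH$ we mean the $SL(2,\mathbb Z)$-invariant lattice sum whose $\tau_1$-average is that integral, as in \cite{DGW,CP,BDW,CHKW}. That this completion reproduces all Yang-Mills instantons is the usual assumption, tested at one instanton in \cite{BDW}, and we do not prove it here. The corresponding zero-instanton statements follow by averaging over $\tau_1$ at $\tau_2\ge1$ and need no such assumption.

\subsection*{Outline}

Section \ref{sec:states} fixes our description of the heavy states. In Section \ref{sec:pair} we write the integrated correlator as a two-body interaction and split it into a Coulomb part and a short-range part. Section \ref{sec:exact} derives \eqref{main} and \eqref{mainbound}, gives examples, and shows that the separation hypothesis cannot be dropped. Section \ref{sec:SU} treats $SU(N)$, and Section \ref{sec:general} treats general backgrounds. We conclude in Section \ref{sec:concl}. Appendix \ref{app:bounds} contains estimates and the 't Hooft expansion of the remainder, and Appendix \ref{app:edge} computes the edge function.

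\section{Giant gravitons and LLM rings}\label{sec:states}

\subsection{Schur polynomials and free fermions}

Let $b_1,\dots,b_N$ be oscillators with common ground state $|\Omega\rangle$. A half-BPS operator $\cH(Z)$ of the $U(N)$ theory is a symmetric polynomial in the eigenvalues of $Z$. It corresponds to the fermionic state \cite{CJR,Berenstein}
\begin{equation}\label{state}
|\cH\rangle\propto\prod_{i<j}(b_i^\dagger-b_j^\dagger)\;\cH(b_1^\dagger,\dots,b_N^\dagger)\,|\Omega\rangle\,.
\end{equation}
For $\cH=\chi_R$ this is the normalised Slater determinant $|R\rangle$ with occupied levels
\begin{equation}
\cF_R=\{h_1<\dots<h_N\}\,,\qquad h_i=R_{N+1-i}+i-1\,.
\end{equation}
The level $h$ is a circle of radius $\sqrt h$ in the LLM plane. The vacuum $|\emptyset\rangle$ fills the levels $h<N$.

For $SU(N)$ one replaces $Z$ by its traceless part. This sets the centre-of-mass variable to zero in \eqref{state}, so the state becomes $\Pi|\cH\rangle$, where
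\begin{equation}\label{Pi}
\Pi=\sum_{j\ge0}\frac{(-1)^j}{j!}\,b^{\dagger j}b^j\,,\qquad b=\frac1{\sqrt N}\sum_i b_i\,,
\end{equation}
is the orthogonal projector on $\ker b$.

\subsection{Edges and giants}

We write the indicator function of $\cF_R$ as
\begin{equation}\label{features}
\mathbf 1_{\cF_R}=\sum_{a=1}^n\sigma_af_a\,,\qquad \sigma_a=\pm1\,,\qquad
f_a=\begin{cases}\mathbf 1_{\{h<x_a\}}&\text{for an edge }(\epsilon_a=1,\ x_a\ge1)\,,\\ \mathbf 1_{\{h=x_a\}}&\text{for a giant }(\epsilon_a=0)\,.\end{cases}
\end{equation}
The edges define a background of rings, and each giant reverses the occupation of one level. Outer edges and AdS giants have $\sigma_a=1$, while inner edges and sphere giants have $\sigma_a=-1$. Every diagram has such a presentation, and our results hold for any presentation with distinct $x_a$.

A column of length $\Delta$ is a hole at $N-\Delta$ with an edge at $N+1$. A row of length $\Delta$ is a particle at $N+\Delta-1$ with an edge at $N-1$. The operator $(\det Z)^M$ is an annulus with edges at $M$ and $N+M$.

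\section{Integrated correlators as pair interactions}\label{sec:pair}

\subsection{The matrix model}

We use the normalisation of \cite{BDGW}. In the zero-instanton sector, localisation gives \cite{BGW,BDGW}
\begin{equation}\label{loc}
\cI_\cH=\frac{\langle \cH(a)\cH(a)\,\mathbf M_2\rangle}{\langle \cH(a)\cH(a)\rangle}-\langle\mathbf M_2\rangle\,,\qquad
\mathbf M_2=4\sum_{i<j}\int_0^\infty\frac{w\,dw}{\sinh^2w}\Big[1-\cos\frac{w\,g\,(a_i-a_j)}{\sqrt2\,\pi}\Big]\,.
\end{equation}
The averages are taken over hermitian matrices with weight $e^{-\tr a^2}$, and $\mathbf M_2$ is the second mass derivative of the one-loop determinant. The polynomial $\cH(a)$ is made orthogonal to all invariant polynomials of lower degree \cite{GGIKKP}.

Multiplying by the Vandermonde determinant and by $e^{-\tr a^2/2}$ turns invariant polynomials into fermionic wave functions, with $a_i=(b_i+b_i^\dagger)/\sqrt2$. Orthogonality to lower degrees selects the wave function of definite total level with the given leading term. This is the state \eqref{state}, as is well known (see e.g.\ \cite{KMV}). For $SU(N)$ the same argument applies after factoring out the centre of mass, on which $\mathbf M_2$ does not depend.

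Only the level-preserving part of $\mathbf M_2$ contributes to \eqref{loc}. For the pair $(i,j)$ it is a function of the relative level $\ell_{ij}=\frac12(b_i-b_j)^\dagger(b_i-b_j)$, which is odd for fermions. An oscillator obeys $\langle\ell|e^{\ii\kappa(c+c^\dagger)}|\ell\rangle=e^{-\kappa^2/2}L_\ell(\kappa^2)$, with $L_\ell$ a Laguerre polynomial. Hence
\begin{equation}\label{Vl}
\cI_\cH=\Big\langle\sum_{i<j}V_{\ell_{ij}}\Big\rangle_{\cH}-\Big\langle\sum_{i<j}V_{\ell_{ij}}\Big\rangle_{\emptyset}\,,\qquad
V_\ell=4\int_0^\infty\frac{w\,dw}{\sinh^2w}\big[1-e^{-v}L_\ell(2v)\big]\,,\qquad v=\frac{w^2}{\pi\tau_2}\,.
\end{equation}
In the quantum Hall description of the half-BPS sector \cite{LLL}, the $V_\ell$ are Haldane pseudopotentials \cite{Haldane}. A constant shift of $V_\ell$ does not change $\cI_\cH$.

\subsection{Coulomb and short-range parts}

For $t>0$ set $p=1/(1+t)$, $r=1-p$ and $q=r-p$, and define
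\begin{equation}\label{G}
G_\ell(t)=\int_0^\infty dv\,e^{-(1+t)v}L_\ell(2v)=p\,q^\ell\,,\qquad G_\ell(1/t)=(-1)^\ell\,t\,G_\ell(t)\,.
\end{equation}
The theta function $\theta(t)=1+\sum'e^{-tY}$ satisfies $\theta(1/t)=t\,\theta(t)$. For odd $\ell$ we claim that the modular completion of \eqref{Vl} is
\begin{equation}\label{lattice}
V_\ell-V_1=\int_0^\infty dt\,\theta(t)B(t)\,,\qquad B=(1+2t\partial_t)(G_\ell-G_1)\,.
\end{equation}
To check this, note that $B(1/t)=tB(t)$ and $\int_0^\infty t^{-1/2}B\,dt=0$. By Poisson summation, the $\tau_1$-average of $\theta$ is $\sqrt{\tau_2/t}\,\big[1+2\sum_{m\ge1}(e^{-\pi\tau_2m^2t}+e^{-\pi\tau_2m^2/t})\big]$. After an integration by parts, the average of \eqref{lattice} is therefore
\begin{equation}
8\pi\tau_2^{3/2}\sum_{m\ge1}m^2\int_0^\infty dt\,\sqrt t\,e^{-\pi\tau_2m^2t}\,(G_\ell-G_1)\,.
\end{equation}
Now insert $G_\ell(t)=-t^{-1}\int_0^\infty dv\,e^{-v/t-v}L_\ell(2v)$. The $t$-integral gives $e^{-2mw}/(m\sqrt{\tau_2})$, and $4\sum_m me^{-2mw}=1/\sinh^2w$ returns \eqref{Vl}.

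The integral \eqref{lattice} is twice its restriction to $t\ge1$. There we split $\theta=1+(\theta-1)$ and use the two identities
\begin{gather}
\int_1^\infty(p-G_\ell)\,dt=H_\ell\,,\label{Hl}\\
2\int_1^\infty(\theta-1)(1+2t\partial_t)f\,dt=\int_1^\infty\Theta f\,dt\,,\qquad \Theta(t)=2{\sum}'(2tY-1)e^{-tY}\,,\label{parts}
\end{gather}
the second of which holds when $f(1)=0$. Up to an $\ell$-independent shift, the result is
\begin{equation}\label{split}
V_\ell=2H_\ell+U_\ell\,,\qquad U_\ell=\int_1^\infty dt\,\Theta(t)\,G_\ell(t)\,.
\end{equation}
The first term is a coupling-independent logarithmic Coulomb potential. The second decays exponentially in $\sqrt\ell$, since, as shown in Appendix \ref{app:bounds},
\begin{equation}\label{Thetabound}
0<\Theta(t)\le C\,(1+\mu^2t)\,e^{-\mu^2t/4}\qquad(t\ge1)\,.
\end{equation}
For $SU(2)$, where there is only one pair, this split is the counterpart of the terminating large-charge expansion found in \cite{PPR,BWX}. We write $\hC=\sum_{i<j}2H_{\ell_{ij}}$ and $\hU=\sum_{i<j}U_{\ell_{ij}}$.

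We will need $\Lambda(s)=\Gamma(s)E(s)=\Lambda(1-s)$ in the form
\begin{equation}\label{Lambda}
\Lambda(s)=\int_1^\infty(\theta-1)(t^{s-1}+t^{-s})\,dt+\frac1{s-1}-\frac1s\,.
\end{equation}
Together with \eqref{parts}, its finite part at $s=1$ gives
\begin{equation}\label{u}
u:=\int_1^\infty\Theta(t)\Big(1-\frac1t\Big)dt=2\big(1-\gamma+\hE\,\big)\,.
\end{equation}

\subsection{Two-particle matrix elements}

Let $P_t(h,k)$ be the expectation value of $G_{\ell_{12}}(t)$ in the product state $|h,k\rangle$. By \eqref{G}, the operator $G_{\ell_{12}}(t)$ is the Laplace transform in $v$ of the level-preserving part of $e^{\ii\sqrt{2v}\,(a_1-a_2)}$. Hence $P_t(h,k)=\int_0^\infty dv\,e^{-(1+t)v}L_h(v)L_k(v)$. This is the transition probability of the linear birth and death process \cite{KM}. The Laguerre generating function gives
\begin{equation}\label{Pgen}
\sum_{h,k\ge0}P_t(h,k)\,\xi^h\eta^k=\frac{p}{(1-r\xi)(1-r\eta)-p^2\xi\eta}\,,
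\end{equation}
and expanding in $p^2\xi\eta$ we obtain
\begin{equation}\label{P}
P_t(h,k)=p\sum_j\binom hj\binom kj\,p^{2j}r^{h+k-2j}=p\oint\frac{d\omega}{2\pi\ii\,\omega}\,(r+p\omega)^h(r+p/\omega)^k\,.
\end{equation}
Thus $P_t>0$, and $\eta=1$ in \eqref{Pgen} gives $\sum_kP_t(h,k)=1$. The Laurent polynomial in \eqref{P} has positive coefficients, so for every $\omega>0$
\begin{equation}\label{Chernoff}
P_t(h,k)\le p\,(r+p\omega)^h(r+p/\omega)^k\,,\qquad\text{and so}\qquad P_t(h,k)\le p\,e^{-p(\sqrt k-\sqrt h)^2}\,.
\end{equation}
The second bound follows from $1+y\le e^y$ at $\omega=\sqrt{k/h}$, or as $\omega\to\infty$ if $h=0$.

Exchange of the two particles is the operator $(-1)^{\ell_{12}}$. By \eqref{G}, the normalised antisymmetric state $|h\wedge k\rangle$ therefore has
\begin{equation}\label{anti}
\langle h\wedge k|G_{\ell_{12}}(t)|h\wedge k\rangle=P_t(h,k)-t^{-1}P_{1/t}(h,k)\,.
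\end{equation}
The right-hand side vanishes for $h=k$. For $t\ge1$ it lies between $0$ and $P_t(h,k)$. Finally,
\begin{equation}\label{shell}
\int_0^\infty\big[p-P_t(h,k)\big]dt=\int_0^\infty\frac{dv}v\,e^{-v}(1-L_hL_k)=H_{\max(h,k)}\,.
\end{equation}
Indeed, for $h\le k$ the polynomial $(L_h-1)/v$ is orthogonal to $L_k$, so we may set $h=0$, and $P_t(0,k)=p\,r^k$.

\section{Exact results for Schur polynomial correlators}\label{sec:exact}

In this section the gauge group is $U(N)$.

\subsection{A formula for every Young diagram}

Introduce the linear functional
\begin{equation}\label{L}
\cL[f]=2\int_0^1\Big(1+\frac1t\Big)f(t)\,dt+\int_1^\infty\Theta(t)\big[f(t)-t^{-1}f(1/t)\big]dt\,,
\end{equation}
and for $h\ne k$ let $J(h,k)=\cL[P_t(h,k)]>0$. Equations \eqref{Hl}, \eqref{split}, \eqref{anti} and \eqref{shell} give
\begin{equation}\label{pair}
\langle h\wedge k|V|h\wedge k\rangle=2H_{\max(h,k)}-2\log2+J(h,k)\,.
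\end{equation}
The row sums of $J$ are explicit:
\begin{equation}\label{row}
\sum_{k\ne h}J(h,k)=\cL\big[1-P_t(h,h)\big]=2(1+H_h)+u\,.
\end{equation}
Here we used $P_t(h,h)=t^{-1}P_{1/t}(h,h)$. It reduces the second term of \eqref{L} to \eqref{u}. It also turns the first term into $2\lim_{T\to\infty}\big[1+\log T-\int_0^TP_t(h,h)\,dt\big]$, which is evaluated by \eqref{shell}.

We now sum \eqref{pair} over occupied pairs, and use \eqref{row} to trade these for pairs of one occupied and one empty level. Subtracting the vacuum, we find
\begin{equation}\label{exact}
\cI_R=\sum_{i=1}^N(2i-1)\big(H_{h_i}-H_{i-1}\big)-\frac12\sum_{h\in\cF_R}\sum_{k\notin\cF_R}J(h,k)+\cS_N\,,\qquad
\cS_x:=\frac12\sum_{h<x\le k}J(h,k)\,.
\end{equation}
This holds for every $R$, $N$ and $\tau$. Writing out the harmonic numbers shows that the first term is the sum over boxes in \eqref{main}. The second term is the domain-wall energy of an Ising chain whose spins are the occupation numbers. All the dependence of $\cI_R+$const on the shape of $R$ at finite coupling sits in this energy.

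\subsection{Universality at finite $N$}\label{sec:univ}

The double sum in \eqref{exact} equals $Q(\mathbf 1_{\cF_R},\mathbf 1_{\cF_R})$, where
\begin{equation}
Q(f,f')=\sum_{h<k}J(h,k)\big(f(h)-f(k)\big)\big(f'(h)-f'(k)\big)\,.
\end{equation}
We insert \eqref{features}. The diagonal term $\frac12Q(f_a,f_a)$ is $\cS_{x_a}$ for an edge. For a giant it is $H_{x_a}+2-\gamma+\hE$, by \eqref{row} and \eqref{u}. This proves \eqref{main}, with the exact remainder
\begin{equation}\label{Rexact}
\cR=\sum_{a<b}(-1)^{\epsilon_b}\sigma_a\sigma_b\,\cJ_{ab}\,,\qquad \cJ_{ab}=\cL[X_{ab}]>0\,,\qquad X_{ab}(t)=\sum_{h\in A_a}\sum_{k\in B_b}P_t(h,k)\,.
\end{equation}
For a giant $A_a=B_a=\{x_a\}$. For an edge $A_a=\{h<x_a\}$ and $B_a=\{k\ge x_a\}$.

It remains to bound $\cJ_{ab}$. Put $d_{ab}=\sqrt{x_b}-\sqrt{x_a}$ and $\nu=\epsilon_a+\epsilon_b$, and assume $\mu d\ge1$, so that $d_{ab}\ge1/4$. We sum the first bound in \eqref{Chernoff} as a geometric series at $\omega=\sqrt{x_b/x_a}$. Since $\omega-1=d_{ab}/\sqrt{x_a}$ and $1-1/\omega=d_{ab}/\sqrt{x_b}$, this gives
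\begin{equation}\label{Xbound}
X_{ab}(t)\le p^{1-\nu}\Big(\frac{\sqrt{x_n}}{d_{ab}}\Big)^{\nu}e^{-p\,d_{ab}^2}\,.
\end{equation}
The case $x_a=0$ is the limit $\omega\to\infty$.

For $t\le1$, \eqref{Xbound} gives $X_{ab}\le Cx_ne^{-d_{ab}^2/2}$. We also have $X_{ab}\le\sum_{h<x_b\le k}P_t(h,k)\le x_nt$, by \eqref{Phi} in Appendix \ref{app:edge}. The geometric mean of these two bounds is $Cx_n\sqrt t\,e^{-d_{ab}^2/4}$, which controls the first term of \eqref{L}. By \eqref{anti}, the second term is at most $\int_1^\infty\Theta X_{ab}\,dt$, and this is estimated in \eqref{Bessel}. Altogether,
\begin{equation}\label{Jbound}
\cJ_{ab}\le C\Big(\frac{\sqrt{x_n}}{\mu}\Big)^{\nu}\sqrt{\mu d_{ab}}\;e^{-\mu d_{ab}}+C\,x_n\,e^{-d_{ab}^2/4}\,.
\end{equation}
Since $\mu$ is bounded and $e^{-d^2/4}\le e^{\mu^2}e^{-\mu d}$, summing over pairs proves \eqref{mainbound}.

The exponent cannot be improved. For one giant of dimension $\alpha N$ or $\beta N$ in the 't Hooft limit, $\mu d$ tends to $\sqrt\lambda\,(1-\sqrt{1-\alpha})$ or $\sqrt\lambda\,(\sqrt{1+\beta}-1)$. These are the leading non-perturbative scales found in \cite{BDGW}. In general the exponent is a distance in the LLM plane times $\mu$, which is proportional to the tension of the lightest $(p,q)$-string. This fits the string interpretations given in \cite{ADT,CHKW}.

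A bound on the total does not by itself control each order in $1/N$ at fixed $\lambda$. We therefore show in Appendix \ref{app:bounds} that, if $x_a=\rho_aN+s_a$ with fixed $s_a$ and fixed distinct $\rho_a$, then
\begin{equation}\label{genus}
\cR\sim\sum_{j\ge0}N^{2-j}\,\cR_j(\lambda)\,,\qquad \cR_j(\lambda)=O\big(e^{-\delta\sqrt\lambda}\big)\quad\text{for every }\delta<\min_a\big(\sqrt{\rho_{a+1}}-\sqrt{\rho_a}\big)\,.
\end{equation}
So $\cR$ contributes nothing to the strong coupling series at any order in $1/N$.

\subsection{Giant gravitons and the annulus}

The edge function is computed in Appendix \ref{app:edge}. At large $x$ and fixed $\tau$,
\begin{equation}\label{Sall}
\cS_x\sim-\frac12-\sum_{j\ge0}\frac{\Gamma(j-\frac12)\Gamma(j+\frac12)}{\pi^{3/2}\,4^j\,j!}\,\frac{\Gamma(x+1)}{\Gamma(x+j+\frac12)}\sum_{i=-j}^j(i+1)\binom{2j}{j+i}\Lambda\big(i+\tfrac32\big)\,.
\end{equation}
The terms with $j\le2$ give \eqref{Sexp}.

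Consider $n_S$ sphere giants and $n_A$ AdS giants in $AdS_5\times S^5$. There is one edge, at $N+n_S-n_A$, so the coupling-dependent part of \eqref{main} is
\begin{equation}\label{multi}
-(n_S+n_A)\,\hE-\cS_{N+n_S-n_A}+\cS_N+\cR\,.
\end{equation}
This establishes the proposal of \cite{CHKW}. The number of giants may grow with $N$, and their dimensions may be much smaller than $N$. At fixed $\tau$, level spacings $x_{a+1}-x_a\gg\sqrt N\log N$ are enough when $x_n=O(N)$.

For a single giant of dimension $\Delta$, the sum over boxes gives
\begin{align}
\cI_S&=2\Delta-H_N-2+\gamma-\hE-\cS_{N+1}+\cS_N+\cR\,,\label{IS}\\
\cI_{AdS}&=2(N-1)\big(H_{N+\Delta-1}-H_{N-1}\big)-H_{N-1}-2+\gamma-\hE-\cS_{N-1}+\cS_N+\cR\,.\label{IAdS}
\end{align}
As a check we recover the planar series of \cite{BDGW}. At weak coupling $\hE\simeq\pi\tau_2/3=4\pi^2N/(3\lambda)$ and $E(s)\simeq2\zeta(2s)(4/g^2)^s$. The terms $i=j=m-1$ of \eqref{Sall} then give
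\begin{equation}
\partial_N\cS_N\simeq N\sum_{m\ge1}\frac{16m\,\zeta(2m+1)\,\Gamma(m-\frac12)^2\,\Gamma(m+\frac12)}{\pi^{3/2}\,\Gamma(m)\,\lambda^{m+\frac12}}\,.
\end{equation}
This enters \eqref{IS} with a minus sign and \eqref{IAdS} with a plus sign, as in \cite{BDGW}.

The simplest back-reacted example is $(\det Z)^M$. Using $\sum_{h<x}H_h=xH_x-x$ and $\sum_{h<x}(2h+1)H_h=x^2H_x-\frac12x(x+1)$, we find
\begin{equation}
\cI_{\det^M}=(N^2-M^2)H_{N+M}+M^2H_M-N^2H_N+MN-\cS_{N+M}-\cS_M+\cS_N+\cR\,.
\end{equation}
For any system of rings, the leading coupling-dependent term is $-E(\frac32)\big(\sum_a\sqrt{x_a}-\sqrt N\big)$. It is proportional to the excess of the total perimeter of the droplet over that of the vacuum. More generally, each edge contributes as the vacuum of a $U(x_a)$ theory does, whichever side of it is filled. This is an all-orders analogue of the effective rank that governs planar excitations at the edges of LLM rings \cite{LLMmagnons,Exciting}.

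\subsection{Coincident giants}

It was noted in \cite{CHKW} that stacks of branes behave differently from generic configurations. Formula \eqref{Rexact} quantifies this. Two giants of the same type at levels $x$ and $x+j$ add $J(x,x+j)$ to $\cR$. Take the 't Hooft limit with $j$ fixed and $x/N\to\rho>0$.

By \eqref{P}, $P_t/p$ is the probability that two independent binomial variables agree. Their Poisson limits give $NP_{NT}\to T^{-1}e^{-2\rho/T}I_0(2\rho/T)$ and $P_{1/(NT)}\to e^{-2\rho/T}I_j(2\rho/T)$, with $I_j$ a modified Bessel function. Dominated convergence applies, because $P_t\le C(xt)^{-1/2}$ and $P_t\le1-P_t(x,x)\le(2x+1)t$. With $\psi$ defined in \eqref{psi}, we obtain
\begin{equation}
J(x,x+j)\to\frac2j+\int_0^\infty\frac{dT}T\,\psi\Big(\frac{\lambda T}4\Big)e^{-2\rho/T}\big[I_0-I_j\big]\Big(\frac{2\rho}T\Big)=\frac2j+\frac{4j^2\zeta(3)}{(\rho\lambda)^{3/2}}+O(\lambda^{-5/2})\,.
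\end{equation}
The last step uses $e^{-z}(I_0-I_j)(z)=j^2(8\pi z^3)^{-1/2}+O(z^{-5/2})$ and $\int_0^\infty\sqrt s\,\psi(s)\,ds=4\sqrt\pi\,\zeta(3)$. A stack of $k$ giants at consecutive levels, with $\rho\ne1$, therefore has the extra term $\frac13k^2(k^2-1)\zeta(3)(\rho\lambda)^{-3/2}$ at order $N^0$. It depends on the size of the giants, so the separation hypothesis cannot be dropped.

\section{From $U(N)$ to $SU(N)$}\label{sec:SU}

The state $\Pi|R\rangle$ is not a Slater determinant, so \eqref{exact} does not apply to it. We will instead show that $|R\rangle$ is almost an eigenvector of $\hU$, a property that is inherited by its projection.

\subsection{An approximate eigenvector}

Let $D=|\sqrt k-\sqrt h|$. Equations \eqref{Chernoff} and \eqref{anti}, with $q$ replaced by $q^2$, give $\|q^{\ell_{12}}|h\wedge k\rangle\|^2\le e^{-(1-q^2)D^2/2}$ for $t\ge1$. Since $\frac14(1-q^2)=t/(1+t)^2\ge1/(t+3)$, it follows that
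\begin{equation}\label{E}
\big\|U|h\wedge k\rangle\big\|\le\cE(D):=\int_1^\infty\frac{\Theta(t)\,dt}{1+t}\,e^{-D^2/(t+3)}\,.
\end{equation}
The function $\cE$ is decreasing, and \eqref{Bessel} gives $\cE(D)\le C\sqrt{\mu D}\,e^{-\mu D}$ for $\mu D\ge1$.

The interaction conserves $h+k$. Hence the component of $\hU|R\rangle$ orthogonal to $|R\rangle$ is a sum of orthonormal states in which two occupied levels are replaced by two empty levels with the same sum. Such pairs are nested. In increasing order, the four levels are either occupied, empty, empty, occupied, or the reverse.

An interval containing at most one feature cannot show this pattern. Across a single edge the occupation is monotone, and around a single giant all levels but one have the same occupation. So the outer pair has $D\ge d$. Its levels add up to at most $2x_n$, which leaves at most $x_n(x_n+1)$ possible outer pairs. For each of them, the squared matrix elements summed over inner pairs are bounded by $\cE(d)^2$. Therefore
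\begin{equation}\label{eigen}
\big\|\big(\hU-\langle\hU\rangle_R\big)|R\rangle\big\|\le(x_n+1)\,\cE(d)\,.
\end{equation}

The operator $\hU$ involves only relative oscillators, so it commutes with $\Pi$. Pairing \eqref{eigen} with $\Pi|R\rangle$ gives, for $\mu d\geq1$,
\begin{equation}\label{SU}
\big|\cI_R^{SU(N)}-\cI_R^{U(N)}-c_R\big|\le\frac{C\,x_n\sqrt{\mu d}\;e^{-\mu d}}{\|\Pi|R\rangle\|}\,,\qquad c_R=\langle\hC\rangle_{\Pi R}-\langle\hC\rangle_R\,.
\end{equation}
The number $c_R$ does not depend on the coupling.

\subsection{The norm of the projected state}

We now show that the denominator in \eqref{SU} stays away from zero when the number and types of the features are fixed and $x_a/N\to\rho_a$, with distinct $\rho_a$.

The operator $b$ moves a fermion from level $h$ to an empty level $h-1$ with amplitude $\sqrt{h/N}$. This can happen only at a giant or at an inner edge. For fixed $j$ and large $N$, the $j$ moves in $b^j|R\rangle$ at different features are independent. At a giant, $j_a$ moves can be made in only one way. At an inner edge they remove a partition $\kappa$ of $j_a$ in $\dim\kappa$ ways, and $\sum_\kappa(\dim\kappa)^2=j_a!$. A feature with $\rho_a=0$ drops out in the limit. Thus
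\begin{equation}
\big\|b^j|R\rangle\big\|^2\to\sum_{\sum j_a=j}\Big(\frac{j!}{\prod_aj_a!}\Big)^2\prod_{\rm giants}\rho_a^{j_a}\prod_{\rm inner\ edges}j_a!\,\rho_a^{j_a}=\mathbb E\,|\zeta|^{2j}\,,\qquad \zeta=\sum_a\sqrt{\rho_a}\,\zeta_a\,.
\end{equation}
The $\zeta_a$ are independent random variables. They are uniform on the unit circle for giants, standard complex Gaussian for inner edges, and zero for outer edges.

The left-hand sides are the factorial moments of $b^\dagger b$. Their limits are those of a Poisson variable with random mean $|\zeta|^2$. This law has a finite exponential moment and is therefore determined by its moments. So the distribution of $b^\dagger b$ converges, and by Jensen's inequality
\begin{equation}
\big\|\Pi|R\rangle\big\|^2\to\mathbb E\,e^{-|\zeta|^2}\ge e^{-\sum_a\rho_a}>0\,.
\end{equation}
The $SU(N)$ and $U(N)$ correlators therefore have the same coupling dependence to all orders in $1/N$. This holds at fixed $\tau$, and more generally whenever $\mu\sqrt N\gg\log N$. It extends the observation of \cite{BDW} from the determinant to all separated configurations of giants and rings.

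\subsection{Single giants}

For a single giant at level $x$ the constant $c_R$ is easily found. The state $b^j|R\rangle$ is proportional to the giant of dimension $\Delta-j$, so \eqref{Pi} gives the exact relation
\begin{equation}
\cI^{SU(N)}(\Delta)=\frac{\sum_{j\le\Delta}\pi_j\,\cI^{U(N)}(\Delta-j)}{\sum_{j\le\Delta}\pi_j}\,,\qquad
\pi_j=\Big(-\frac1N\Big)^j\times\begin{cases}\binom{x+j}{j}&\text{sphere}\,,\\[2pt] \binom xj&\text{AdS}\,.\end{cases}
\end{equation}
The same relation holds for $\hC$ alone. For $\hC$, equations \eqref{IS} and \eqref{IAdS} hold with the same explicit $\Delta$-dependence and with only the second term of \eqref{Jbound} as error.

At fixed $\Delta/N>0$ the weights decay factorially. We may thus discard $j>\Delta/2$, insert the $\Delta$-dependence $2\Delta$ or $2(N-1)H_x$, and extend the sums again. With $z=-1/N$ we use $\sum_j\binom{x+j}jz^j=(1-z)^{-x-1}$ and $\sum_j\binom xjz^jH_{x-j}=(1+z)^x\big[H_x-\sum_{m=1}^x\frac1m(\frac z{1+z})^m\big]$. Up to terms exponentially small in $N$, this gives
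\begin{equation}
c_S=\frac{2(N-\Delta+1)}{N+1}\,,\qquad c_{AdS}=2(N-1)\log\frac N{N-1}\,.
\end{equation}
For $\Delta=N$, the coupling-independent part of $\cI_S+c_S$ is $2N-H_N-2+\gamma+2/(N+1)$. Its large-$N$ expansion agrees term by term with equation (28) of \cite{BDW}.

\section{Comments on general half-BPS backgrounds}\label{sec:general}

The independence of the giant's size does not rely on circular symmetry. For a sum of operators of different dimensions, we define $\cI_\cH$ as the average over its components, weighted by their squared norms. It is still given by \eqref{Vl}, and its coupling-dependent part is $\langle\hU\rangle_\cH-\langle\hU\rangle_\emptyset$.

The operator $\hU$ commutes with translations of the LLM plane, so we may centre the oscillator levels at any point. Let $c_h$ annihilate a fermion in level $h$ about that point. For a normalised state $\Psi$, let $\nu_k=\langle c_k^\dagger c_k\rangle_\Psi$. If $\Psi$ has $N+1$ fermions, then $c_h\Psi$ is a sphere giant of the $U(N)$ theory in the background $\Psi$. If it has $N-1$ fermions, then $c_h^\dagger\Psi$ is an AdS giant. For every such $\Psi$ we have, respectively,
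\begin{align}
\big\|\hU c_h\Psi-c_h(\hU-u)\Psi\big\|&\le(N+2)\sum_{k\ne h}\cE\big(|\sqrt k-\sqrt h|\big)\sqrt{1-\nu_k}\,,\label{gen1}\\
\big\|\hU c_h^\dagger\Psi-c_h^\dagger\hU\Psi\big\|&\le N\sum_{k\ne h}\cE\big(|\sqrt k-\sqrt h|\big)\sqrt{\nu_k}\,.\label{gen2}
\end{align}

To prove this, write $\hU=\sum_{h<k}c_h^\dagger c_k^\dagger A_{hk}$, where $A_{hk}$ annihilates the pair state $U|h\wedge k\rangle$. By \eqref{E}, its norm on states of $M$ fermions is at most $\binom M2^{1/2}\cE(|\sqrt k-\sqrt h|)$. We have
\begin{equation}
[c_h,\hU]=\sum_kc_k^\dagger A_{hk}=u\,c_h+\sum_kA_{hk}c_k^\dagger\,.
\end{equation}
In the second step we used conservation of $h+k$ and $\sum_k\langle h\wedge k|U|h\wedge k\rangle=u$, which follows from \eqref{anti}, $\sum_kP_t(h,k)=1$ and \eqref{u}. The last expression gives \eqref{gen1}. The adjoint of the middle one gives \eqref{gen2}.

For example, take $h=0$ and suppose that the background is filled in a disc around the chosen point. By this we mean that $1-\nu_k\le e^{-cN}$ for $k\le\delta^2N$, with fixed $c,\delta>0$. At fixed $\tau$, \eqref{gen1} and $\|\hU\|\le(N+1)^2U_1$ imply
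\begin{equation}
\langle\hU\rangle_{c_0\Psi}=\langle\hU\rangle_\Psi-u+O\big(e^{-\delta'\mu\sqrt N}\big)\qquad\text{for every }\delta'<\delta\,.
\end{equation}
If the background is instead empty in such a disc, \eqref{gen2} gives $\langle\hU\rangle_{c_0^\dagger\Psi}=\langle\hU\rangle_\Psi$ with the same error. Whatever the shape of the droplet, the coupling-dependent part of the correlator is therefore independent of the position of the giant, to all orders in $1/N$.

\section{Conclusion and outlook}\label{sec:concl}

The universality discovered in \cite{BDGW} follows from two properties of the localisation integral. The coupling enters only through a short-range, translation-invariant interaction between the fermions, and a filled or empty region of the LLM plane looks the same everywhere to such an interaction. Each edge and each giant then contributes separately. This gives the correlator for any separated configuration of giants and concentric rings, with a finite-$N$ error bound and with the same coupling dependence for $U(N)$ and $SU(N)$.

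Several questions remain open here. For $SU(N)$ we have bounded the total error, but we have not proved the order-by-order statement \eqref{genus} at fixed $\lambda$. For non-circular droplets we have shown how a giant changes $\langle\hU\rangle$, but we have not computed the contribution of the edge itself. We expect it to be a sum of integrals of local curvature invariants, starting with the perimeter. It would also be interesting to know how much of this locality holds for the unintegrated correlator.

\appendix

\section{Estimates for the remainder}\label{app:bounds}

We first prove \eqref{Thetabound}. A line through the origin of the lattice, whose primitive vector has norm $Y$, contributes $\psi(tY)$ to $\Theta(t)$, where
\begin{equation}\label{psi}
\psi(s)=4\sum_{m\ge1}(2m^2s-1)e^{-m^2s}=2-8\pi^{5/2}s^{-3/2}\sum_{m\ge1}m^2e^{-\pi^2m^2/s}\,.
\end{equation}
The two forms are related by Poisson summation. The first shows that $\psi>0$ for $s\ge\frac12$, and the second that $1<\psi\le2$ for $s\le\frac12$. Hence $\Theta>0$. They also show that $\psi$ and each of its derivatives are bounded by a constant times $(1+s)e^{-s}$.

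By modular invariance we may take $\tau$ in the fundamental domain. Then the shortest line is $m_2=0$, with $Y_*=\pi/\tau_2=\mu^2/4$, and it contributes $\psi(tY_*)$. For $t\ge1$ the other vectors contribute at most $4t\,e^{-(t-1)Y_*}\sum_{m_2\ne0}Ye^{-Y}$. The last sum is at most $C\tau_2^{3/2}e^{-\pi\tau_2}\le C'Y_*$. This proves \eqref{Thetabound}.

Next we use $\int_0^\infty s^{\nu-1}e^{-\mu^2s/4-D^2/s}ds=2(2D/\mu)^\nu K_\nu(\mu D)$ with $s=t+c$. For $c\in\{1,3\}$, $\nu\in\{0,1,2\}$ and $\mu D\ge1$, it gives
\begin{align}
\int_1^\infty\Theta(t)\,(t+c)^{\nu-1}e^{-D^2/(t+c)}dt&\le C\Big(\frac D\mu\Big)^\nu\big[K_\nu(\mu D)+\mu D\,K_{\nu+1}(\mu D)\big]\nonumber\\
&\le C'\Big(\frac D\mu\Big)^\nu\sqrt{\mu D}\;e^{-\mu D}\,.\label{Bessel}
\end{align}

We now prove \eqref{genus}. Summing the geometric series in \eqref{P} on a circle $|\omega|=\omega_0>1$ gives
\begin{equation}\label{Xcontour}
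X_{ab}(t)=p^{1-\epsilon_a-\epsilon_b}\oint\frac{d\omega}{2\pi\ii\,\omega}\,\frac{(r+p\omega)^{x_a}(r+p/\omega)^{x_b}}{(\omega-1)^{\epsilon_a}(1-1/\omega)^{\epsilon_b}}\,.
\end{equation}
The term from the lower end of the sum over $h$ drops out, because it is analytic for $|\omega|>1$ and is $O(\omega^{-2})$ at infinity. Given $\delta<\sqrt{\rho_b}-\sqrt{\rho_a}$, we can fix $\omega_0$ so that $\rho_a(\omega_0-1)+\rho_b(1/\omega_0-1)=-\delta_1^2$ with $\delta_1>\delta$.

Put $1+t=NT$. By the bounds of Section \ref{sec:univ}, the following contributions to $\cL[X_{ab}]$ are smaller than any power of $1/N$ at fixed $\lambda$:
\begin{itemize}
\item the terms in which $X_{ab}$ is evaluated at an argument below $1$;
\item the lattice vectors with $m_2\ne0$, for which $Y\ge4\pi^2N/\lambda$;
\item the range $T<N^{-1/4}$.
\end{itemize}
What remains is $N\int_{N^{-1/4}}^\infty dT\,\psi\big(\frac\lambda4(T-\frac1N)\big)X_{ab}$. In this range,
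\begin{equation}
(r+p\omega)^{x_a}(r+p/\omega)^{x_b}=\exp\Big[\frac{\rho_a(\omega-1)+\rho_b(1/\omega-1)}T+O(N^{-1/2})\Big]\,.
\end{equation}
After extracting $N^{\epsilon_a+\epsilon_b}$, the integrand is a smooth function of $1/N$. Each of its derivatives is bounded by a polynomial in $\lambda$, $T$ and $1/T$, times $e^{-\lambda T/4-\delta_1^2/T}$. Taylor's theorem therefore gives an asymptotic expansion in $1/N$, whose coefficients are integrals over $T>0$ obeying the same bound. Each of them is at most a power of $\lambda$ times $e^{-\delta_1\sqrt\lambda}$ at large $\lambda$, which proves \eqref{genus}.

\section{The edge function}\label{app:edge}

By definition $\cS_x=\frac12\cL[\Phi_x]$, with $\Phi_x(t)=\sum_{h<x\le k}P_t(h,k)$. This sum is given by \eqref{Xcontour} with $x_a=x_b=x$ and $\epsilon_a=\epsilon_b=1$. We use $(r+p\omega)(r+p/\omega)=1+pr(\omega-1)^2/\omega$, integrate by parts in $\omega$, and move the contour to $\omega=e^{\ii\varphi}$. This gives
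\begin{equation}\label{Phi}
\Phi_x(t)=x\,r\int_{-\pi}^\pi\frac{d\varphi}{2\pi}\,(1+\cos\varphi)\Big(1-4pr\sin^2\frac\varphi2\Big)^{x-1}\le x\,t\,.
\end{equation}
In terms of $y=4pr\sin^2(\varphi/2)$, this reads
\begin{equation}\label{Phiy}
\Phi_x(t)=\frac x\pi\int_0^1\frac{dy}{\sqrt y}\,(1-y)^{x-1}\phi_y(t)\,,\qquad \phi_y(t)=\sqrt t\,\Big(1-y\,\frac{(1+t)^2}{4t}\Big)_+^{1/2}\,.
\end{equation}
The large-$x$ expansion is thus fixed by the small-$y$ expansion of $\frac12\cL[\phi_y]$. We treat the two terms of \eqref{L} in turn.

In the second term we may expand $\phi_y$ under the integral. This is allowed because $\Theta$ decays exponentially, and because the Taylor remainder of $(1-w)_+^{1/2}$ after order $j$ is $O(w^{j+1})$ uniformly for $w\ge0$. The coefficient of $\binom{1/2}j(-y)^j$ in $\phi_y$ is $4^{-j}\sum_i\binom{2j}{j+i}t^{i+1/2}$. By \eqref{parts} and \eqref{Lambda}, each monomial $t^\sigma$ contributes
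\begin{equation}\label{mono}
\frac12\int_1^\infty\Theta(t)\big(t^\sigma-t^{-\sigma-1}\big)dt=(2\sigma+1)\Lambda(\sigma+1)-\frac1\sigma-\frac1{\sigma+1}\,.
\end{equation}

In the first term we set $t=e^{-2\xi}$ and write $e^{-2\xi}=\cosh2\xi-\sinh2\xi$. The $\cosh2\xi$ part is elementary and equals $\frac\pi2(y^{-3/2}-y^{1/2})$. With $z=\cosh\xi$, the $\sinh2\xi$ part is $-8\int_1^{1/\sqrt y}z^2\sqrt{1-yz^2}\,dz$. Adding them,
\begin{equation}\label{first}
\int_0^1\Big(1+\frac1t\Big)\phi_y(t)\,dt=-\frac\pi2\sqrt y+8\int_0^1z^2\sqrt{1-yz^2}\,dz\,.
\end{equation}
In \eqref{Phiy}, the term $-\frac\pi2\sqrt y$ gives exactly $-\frac12$. The last integral in \eqref{first} cancels the rational terms of \eqref{mono} order by order in $y$. Indeed, with $z=\cos(\varphi/2)$,
\begin{equation}
8\int_0^1z^{2j+2}dz=\int_0^\pi z^{2j}\Big(\sin\frac\varphi2+\sin\frac{3\varphi}2\Big)d\varphi=4^{-j}\sum_{i=-j}^j\binom{2j}{j+i}\Big[\frac1{i+\frac12}+\frac1{i+\frac32}\Big]\,.
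\end{equation}
We are left with
\begin{equation}
\frac12\cL[\phi_y]\sim-\frac\pi2\sqrt y+\sum_{j\ge0}\binom{1/2}j\Big(-\frac y4\Big)^j\sum_{i=-j}^j(2i+2)\binom{2j}{j+i}\Lambda\big(i+\tfrac32\big)\,.
\end{equation}
The $y$-integrals in \eqref{Phiy} are now Beta functions. Using $(-1)^j\binom{1/2}j=-\Gamma(j-\frac12)/(2\sqrt\pi\,j!)$, we arrive at \eqref{Sall}.

\end{document}
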